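\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{rem}{\par\medskip\noindent{\bf Remark.}}{\par\medskip}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hbox{}\hfill $\Box$\par\medskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Solvable Lie algebras of dimensions $3$ and $4$:\\
a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of de Graaf's classification of the solvable Lie algebras
of dimensions $3$ and $4$ over an arbitrary field. It includes all conditions
for isomorphism, also over imperfect fields of characteristic $2$, and the
number of algebras over a finite field. It uses elementary linear algebra and
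no computer calculation.
\end{abstract}

The real solvable Lie algebras of dimension $4$ were listed by
G. M. Mubarakzjanov (\cite{mub}); for later proofs see \cite{abdo},
\cite{nad}. J. Patera and H. Zassenhaus (\cite{patzas}) treated perfect fields.
The classification over all fields is due to W. A. de Graaf (\cite{graaf}), who
also found that a family in characteristic $2$ is absent from \cite{patzas}.
His is the only proof in this generality that we know of. It extends each
$3$-dimensional algebra by each of its outer derivations, removes the
repetitions by explicit isomorphisms, and separates the remaining algebras by
Gr\"obner basis computations in {\sf Magma}.

Here we obtain the same list, with the same conditions for isomorphism, by
hand. We show that every algebra comes from exactly one of three matrix
constructions, and that the matrices can be read off from the algebra. So no
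repetitions between the constructions arise, and each question of isomorphism
becomes a comparison of invariant factors, or of traces and determinants.

Over the reals this is essentially the familiar division by the nilradical, and
the treatment in \cite{nad} is the closest to ours. It depends on Lie's
theorem, which makes the derived algebra nilpotent. That property fails in
characteristic $2$, and this accounts for the omission in \cite{patzas} (see
\cite{graaf}). We replace it by a centralizer argument (Lemma \ref{cent}) and a
splitting argument (the end of Lemma \ref{four}), both valid over every field.
The exceptional family then needs only a calculation with one eigenvector.

Several ingredients are known, and we reprove them for completeness. Lemma
\ref{isoA} can be found in \cite{fre} for the reals and in \cite{ave} for any
field. The reduction of a derivation of the Heisenberg algebra to a
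$2\times 2$-matrix occurs in \cite{abdo}, \cite{graaf}, \cite{nad}. The algebras
$P(S_D)$ below are instances of the affine Lie algebras of commutative algebras
(cf.\ \cite{bardot}), and $S_{a,u}$ is a form of the standard counterexample to
Lie's theorem (cf.\ \cite{jac}, Chapter II). The use of the rational canonical
form, the names $L^i$, $M^i$ and the multiplication tables follow \cite{graaf}.

Section \ref{sec1} shows that the three constructions give all algebras, and
Section \ref{sec2} decides when two of them are isomorphic. The lists for
dimensions $3$ and $4$ are read off in Sections \ref{sec3} and \ref{sec4}.

\section{General lemmas}\label{sec1}

Throughout, $F$ is an arbitrary field. Scalars are identified with scalar
matrices, and brackets that do not follow from the stated ones by linearity and
antisymmetry are zero. We recall that the derived algebra and the centralizer
of an ideal are ideals. Also, any subspace of $L$ containing $[L,L]$ is an
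ideal, so a nonzero solvable Lie algebra has an ideal of codimension $1$.

The three constructions are the following.
\begin{itemize}
\item For $D\in M_n(F)$ let $A(D)=Fx\oplus F^n$, with $[x,v]=Dv$ for
$v\in F^n$. These are exactly the Lie algebras with an Abelian ideal of
codimension $1$.
\item For $D\in M_2(F)$ let $H(D)=Fx\oplus F^2\oplus Fz$, with
$$[v,w]=\det(v,w)z,\quad [x,v]=Dv,\quad [x,z]=(\Tr D)z\qquad (v,w\in F^2).$$
The Jacobi identity amounts to $\det(Dv,w)+\det(v,Dw)=(\Tr D)\det(v,w)$. The
ideal $F^2\oplus Fz$ is the {\em Heisenberg algebra}. It is isomorphic to
$A(Y)$ for every nonzero nilpotent $Y\in M_2(F)$.
\item For a $2$-dimensional subalgebra $S$ of $\gl_2(F)$ let $P(S)$ be the
semidirect sum $S\ltimes F^2$, with $[X,v]=Xv$ for $X\in S$, $v\in F^2$. We call
$S$ {\em reduced} if it contains no nonzero nilpotent matrix.
\end{itemize}

\begin{lem}\label{cent}
Let $K=Fx\oplus V=A(D)$ be an ideal of codimension $1$ in a Lie algebra $L$,
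with $D$ not nilpotent. Then $V$ is an ideal of $L$. Furthermore, $L/V$ acts
faithfully on $V$, or $L$ has an Abelian ideal of codimension $1$.
\end{lem}

\begin{pf}
Since $D^2\neq 0$, the centralizer in $K$ of $[K,K]=DV$ is $V$. So
$V=K\cap C_L([K,K])$ is an ideal of $L$, of codimension $2$. The ideal $C_L(V)$
contains $V$ but not $x$. Hence it equals $V$, or it is of the form
$V\oplus Fy$, and then it is Abelian.
\end{pf}

\begin{lem}\label{three}
A solvable Lie algebra $L$ of dimension $3$ is isomorphic to some $A(D)$.
\end{lem}

\begin{pf}
An ideal of dimension $2$ is of the form $A(d)$ with $d\in F$. If $d=0$ it is
Abelian. Otherwise Lemma \ref{cent} gives the result, because a $2$-dimensional
algebra cannot act faithfully on a line.
\end{pf}

We need two kinds of subalgebra of $\gl_2(F)$. For non-scalar $D$ let $S_D$ be
the span of $1$ and $D$. In characteristic $2$, and for $a,u\in F^*$, let
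$S_{a,u}$ be the span of
$$X_u=\begin{pmatrix} u&0\\0&u+1\end{pmatrix},\qquad
Y_a=\begin{pmatrix} 0&a\\1&0\end{pmatrix}.$$
Here $[X_u,Y_a]=Y_a$. As $\Tr(\alpha X_u+\beta Y_a)=\alpha$ and $Y_a$ is
invertible, $S_{a,u}$ is reduced.

\begin{lem}\label{planes}
Let $S$ be a $2$-dimensional subalgebra of $\gl_2(F)$ in which no nonzero
nilpotent matrix spans an ideal. Then $S$ is some $S_D$, or the characteristic
is $2$ and $S$ is conjugate to some $S_{a,u}$. In both cases $S$ is reduced.
\end{lem}

\begin{pf}
Suppose that $S$ is Abelian. Take a non-scalar $D\in S$, and $v$ such that
$v,Dv$ is a basis of $F^2$. A matrix commuting with $D$ is determined by its
value on $v$. So the centralizer of $D$ has dimension at most $2$, and it equals
both $S$ and $S_D$. Every line in $S$ is an ideal, so $S$ is reduced.

Otherwise $S$ has a basis $X,Y$ with $[X,Y]=Y$. Then $Y$ is not scalar, has
trace $0$, and by hypothesis is not nilpotent. So $Y^2=a\in F^*$. Take $v$ such
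that $v,Yv$ is a basis. After subtracting a multiple of $Y$ from $X$ we have
$Xv=uv$ with $u\in F$. Now $XY=Y(X+1)$ gives
$$X(Yv)=(u+1)Yv,\qquad X(Y^2v)=(u+2)Y^2v.$$
Since $Y^2v=av$, this forces $2=0$. Replacing $v$ by $Yv$ if necessary, we may
assume $u\neq 0$. The matrices of $X,Y$ in the basis $v,Yv$ are $X_u,Y_a$.
\end{pf}

\begin{lem}\label{four}
A solvable Lie algebra $L$ of dimension $4$ is isomorphic to an algebra of one
of the following types:
\begin{itemize}
\item[\rm (A)] $A(D)$, with $D\in M_3(F)$;
\item[\rm (H)] $H(D)$, with $D\in M_2(F)$ not nilpotent;
\item[\rm (P)] $P(S)$, with $S$ reduced.
\end{itemize}
\end{lem}

\begin{pf}
We may assume that $L$ has no Abelian ideal of codimension $1$.

Suppose that $L$ has a Heisenberg ideal $F^2\oplus Fz$, and take $x$ outside
it. For $v\in F^2$ we can write $[x,v]=Dv+\det(w,v)z$, with fixed
$D\in M_2(F)$ and $w\in F^2$. Replacing $x$ by $x-w$ we get $[x,v]=Dv$, and the
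Jacobi identity yields $[x,z]=(\Tr D)z$. So $L\cong H(D)$. If $D$ were
nilpotent, there would be a $v\neq 0$ with $Dv=0$ and $DF^2\subseteq Fv$. The
span of $x,v,z$ would then be Abelian and contain $[L,L]$, against our
assumption.

Suppose that $L$ has no Heisenberg ideal. By Lemma \ref{three} an ideal of
codimension $1$ has the form $Fx\oplus V=A(D)$. It is neither Abelian nor
Heisenberg, so $D$ is not nilpotent. Lemma \ref{cent} identifies $L/V$ with a
$2$-dimensional subalgebra $S$ of $\gl(V)=\gl_2(F)$. If a nonzero nilpotent
matrix spanned an ideal of $S$, the preimage of that ideal in $L$ would be a
Heisenberg ideal. So Lemma \ref{planes} applies. It shows that $S$ is reduced
and has a basis $X,Y$ with $Y$ invertible and $[X,Y]=\epsilon Y$,
$\epsilon\in\{0,1\}$ (for $S_D$ take $Y=1$). Let $\tilde X,\tilde Y\in L$ be
preimages of $X,Y$. Then $[\tilde X,\tilde Y]=\epsilon \tilde Y+v$ with
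$v\in V$, and therefore
$$[\tilde X+Y^{-1}v,\tilde Y]=\epsilon \tilde Y.$$
So $\tilde X+Y^{-1}v$ and $\tilde Y$ span a subalgebra complementary to $V$,
and $L\cong P(S)$.
\end{pf}

Conversely, all algebras $A(D)$, $H(D)$, $P(S)$ are solvable, since each has a
nilpotent ideal of codimension at most $2$.

The one theorem that we quote is that on the rational canonical form
(\cite{harhaw}): the similarity classes in $M_n(F)$ correspond bijectively to the
chains $f_1\mid\cdots\mid f_r$ of non-constant monic polynomials whose degrees
add up to $n$. These are the {\em invariant factors}, and the direct sum of
their companion matrices represents the class. In particular, a non-scalar
$2\times2$-matrix is determined up to similarity by its characteristic
polynomial. If a matrix is multiplied by $\alpha\in F^*$, then in each invariant
factor $T^k-c_1T^{k-1}-\cdots-c_k$ the coefficient $c_i$ becomes $\alpha^ic_i$.
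We write $D\sim E$ if $D$ is similar to $\alpha E$ for some $\alpha\in F^*$.

\section{Deciding isomorphism}\label{sec2}

\begin{lem}\label{isoA}
We have $A(D)\cong A(E)$ if and only if $D\sim E$.
\end{lem}

\begin{pf}
If $gDg^{-1}=\alpha E$, then $x\mapsto \alpha x$, $v\mapsto gv$ is an
isomorphism. Conversely, let $V$ be an Abelian ideal of codimension $1$ in a Lie
algebra $L$. Up to a nonzero factor, $\ad x|_V$ is the same for all
$x\notin V$. We have to show that a second such ideal $W\neq V$ gives the same
class under $\sim$. As $L=V+W$, the ideal $Z=V\cap W$ is central. Write
$V=Z\oplus Fv$ and $W=Z\oplus Fw$, and note that $[w,v]=[v,-w]$ lies in $Z$.
Hence the linear map $V\to W$ that fixes $Z$ pointwise and sends $v$ to $-w$
conjugates $\ad w|_V$ into $\ad v|_W$.
\end{pf}

\begin{lem}\label{isoHP}
Algebras of different types {\rm (A)}, {\rm (H)}, {\rm (P)} are not isomorphic.
Within type {\rm (H)}, $H(D)\cong H(E)$ if and only if $D\sim E$. Within type
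{\rm (P)}, $P(S)\cong P(S')$ if and only if $S$ and $S'$ are conjugate under
$\GL(2,F)$.
\end{lem}

\begin{pf}
According to the type of $L$, let $N$ be the ideal $F^3$, $F^2\oplus Fz$ or
$F^2$. It is a nilpotent ideal, so $\ad y$ is nilpotent for $y\in N$. An element
outside $N$ acts on $N/[N,N]$ as a nonzero multiple of $D$, or as a nonzero
element of $S$. Hence
$$\{y\in L\mid \ad y \text{ is nilpotent}\}=N,$$
except when $L=A(D)$ with $D$ nilpotent, in which case this set is $L$. So the
set is $L$ or a $3$-dimensional Abelian ideal in type (A), a Heisenberg ideal in
type (H), and a plane in type (P). This separates the types.

It also shows that in types (H) and (P) isomorphisms respect $N$. So they
respect, up to conjugacy, the image of $L$ in $\gl(N/[N,N])$, which is $FD$ or
$S$. Conversely, if $gDg^{-1}=\alpha E$, then $x\mapsto\alpha x$,
$v\mapsto gv$, $z\mapsto(\det g)z$ is an isomorphism $H(D)\to H(E)$. If
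$gSg^{-1}=S'$, then $X+v\mapsto gXg^{-1}+gv$ is an isomorphism
$P(S)\to P(S')$.
\end{pf}

\section{The $3$-dimensional case}\label{sec3}

By Lemmas \ref{three} and \ref{isoA} we only have to list $M_2(F)$ modulo
$\sim$. The scalar matrices form two classes, those of $0$ and $1$. A non-scalar
matrix is given by its characteristic polynomial $T^2-tT-a$, and scaling
replaces $(t,a)$ by $(\alpha t,\alpha^2a)$. So either we can take $t=1$, and
then $a$ is unique, or $t=0$ and $a$ is unique up to a nonzero square factor.
Taking companion matrices, and $x=x_3$, we arrive at the following result.

\begin{thm}\label{thm3}
Over any field $F$, the solvable Lie algebras of dimension $3$ are, up to
isomorphism,
$$\begin{array}{ll}
L^1: & \text{Abelian},\\
L^2: & [x_3,x_1]=x_1,~[x_3,x_2]=x_2,\\
L^3_a: & [x_3,x_1]=x_2,~[x_3,x_2]=ax_1+x_2,\\
L^4_a: & [x_3,x_1]=x_2,~[x_3,x_2]=ax_1,
\end{array}$$
with $a\in F$. We have $L^4_a\cong L^4_b$ precisely when $a=\alpha^2b$ for some
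$\alpha\in F^*$. No other two members of the list are isomorphic.
\end{thm}

For a finite field $\F_q$ put $e_k=\gcd(k,q-1)$. This is the index of the
subgroup of $k$-th powers in the cyclic group $\F_q^*$. The theorem gives
$q+3+e_2$ algebras, that is, $q+5$ for odd $q$ and $q+4$ for even $q$.

\section{The $4$-dimensional case}\label{sec4}

By Lemmas \ref{four}, \ref{isoA} and \ref{isoHP} it remains to list matrices
modulo $\sim$, and reduced subalgebras up to conjugacy. Below, $\alpha$ ranges
over $F^*$ and $\beta$ over $F$.

We begin with type (A), where $x=x_4$. There are three possibilities for the
invariant factors of $D$. If they are $T-s,T-s,T-s$, we scale $s$ to $0$ or $1$
and get $M^1$, $M^2$. If they are $T-s$, $(T-s)(T-t)$, scaling replaces $(s,t)$ by
$(\alpha s,\alpha t)$. Each orbit contains exactly one of $(1,a)$, $(0,1)$,
$(0,0)$, and we get $M^3_a$, $M^4$, $M^5$. If there is a single factor
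$T^3-tT^2-bT-a$, scaling replaces $(t,b,a)$ by
$(\alpha t,\alpha^2b,\alpha^3a)$. For $t\neq 0$ a unique $\alpha$ makes $t=1$,
which gives $M^6_{a,b}$. For $t=0$ we get $M^7_{a,b}$, with $\alpha$ still free.
The tables are
$$\begin{array}{ll}
M^1: & \text{Abelian},\\
M^2: & [x_4,x_1]=x_1,~[x_4,x_2]=x_2,~[x_4,x_3]=x_3,\\
M^3_a: & [x_4,x_1]=x_1,~[x_4,x_2]=x_3,~[x_4,x_3]=-ax_2+(a+1)x_3,\\
M^4: & [x_4,x_2]=x_3,~[x_4,x_3]=x_3,\\
M^5: & [x_4,x_2]=x_3,\\
M^6_{a,b}: & [x_4,x_1]=x_2,~[x_4,x_2]=x_3,~[x_4,x_3]=ax_1+bx_2+x_3,\\
M^7_{a,b}: & [x_4,x_1]=x_2,~[x_4,x_2]=x_3,~[x_4,x_3]=ax_1+bx_2.
\end{array}$$

Next comes type (P) with $S$ Abelian, so that $S=S_D$ by Lemma \ref{planes}. The
algebras $S_D$ and $S_E$ are conjugate exactly when $D$ is similar to some
$\alpha E+\beta$. If $D$ and $E$ have characteristic polynomials $f=T^2-sT-a$
and $T^2-tT-b$, this says that
\begin{equation}\label{quad}
s=\alpha t+2\beta,\qquad a=\alpha^2b-\alpha\beta t-\beta^2
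\end{equation}
for some $\alpha,\beta$. The number of roots of $f$ in $F$ depends only on the
conjugacy class of $S_D$, and $S_D$ is reduced unless $f$ has a double root in
$F$. If $f$ has two distinct roots in $F$, then $S_D$ is conjugate to the algebra
of diagonal matrices. This gives
$$M^8:\quad [x_1,x_2]=x_2,~[x_3,x_4]=x_4.$$
Suppose that $f$ has no root in $F$. If the trace does not vanish on $S_D$, then
$S_D$ has at least two elements of trace $1$, of which at most one is scalar. So
we can choose $D$ with $f=T^2-T-a$. If the trace does vanish on $S_D$, then the
characteristic is $2$ and $f=T^2-a$, with $a$ not a square. Conjugation
preserves traces, so these two cases do not overlap. With $x_3=1$, $x_4=D$ and
a suitable basis $x_1,x_2$ of $F^2$ they give
$$\begin{array}{ll}
M^9_a: & [x_4,x_1]=x_1+ax_2,~[x_4,x_2]=x_1,~[x_3,x_1]=x_1,~[x_3,x_2]=x_2,\\
M^{10}_a: & [x_4,x_1]=x_2,~[x_4,x_2]=ax_1,~[x_3,x_1]=x_1,~[x_3,x_2]=x_2.
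\end{array}$$
All their isomorphism conditions are instances of (\ref{quad}). For $M^9$ put
$s=t=1$. If the characteristic is not $2$, then $\beta=(1-\alpha)/2$, and the
condition becomes $a+\frac14=\alpha^2(b+\frac14)$. If it is $2$, then
$\alpha=1$, and the condition becomes $a=b+\beta+\beta^2$. For $M^{10}$ put
$s=t=0$, which leaves $a=\alpha^2b+\beta^2$.

Now we take type (P) with $S$ non-Abelian. By Lemma \ref{planes} the
characteristic is $2$ and we may assume $S=S_{a,u}$. Write $u=1/(1+b)$ with
$b\neq1$. With $x_3=Y_a$ and $x_4=(1+b)X_u$ we obtain
$$\begin{array}{ll}
M^{11}_{a,b}: & [x_4,x_1]=x_1,~[x_4,x_2]=bx_2,~[x_4,x_3]=(1+b)x_3,\\
& [x_3,x_1]=x_2,~[x_3,x_2]=ax_1.
\end{array}$$
We claim that $S_{a,u}$ and $S_{c,r}$ are conjugate if and only if
\begin{equation}\label{exc}
a=\alpha^2c,\qquad u^2+u=r^2+r+\beta^2c
\end{equation}
for some $\alpha,\beta$. Indeed, the bases $X,Y$ of $S_{c,r}$ with $[X,Y]=Y$
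are the pairs $X=X_r+\beta Y_c$, $Y=\alpha Y_c$. They satisfy
$$Y^2=\alpha^2c,\qquad \Tr X=1,\qquad \det X=r^2+r+\beta^2c.$$
A conjugation takes $X_u,Y_a$ to such a pair, whence (\ref{exc}). Conversely,
if (\ref{exc}) holds, then $u$ is a root of the characteristic polynomial of
$X$. Let $v$ be an eigenvector for $u$. Then $Yv$ is an eigenvector for $u+1$,
and in the basis $v,Yv$ the matrices of $X,Y$ are $X_u,Y_a$. This proves the
claim. To express it in the parameters of the tables, put $r=1/(1+d)$ and
$\delta=r/u=(b+1)/(d+1)$. Then
$$u^2+u+r^2+r=u^2\big(\delta^2+(b+1)\delta+b\big).$$
So (\ref{exc}) is solvable exactly when $a/c$ and
$(\delta^2+(b+1)\delta+b)/c$ are squares in $F$.

Type (H) needs no new calculation. By Section \ref{sec3}, the classes of
non-nilpotent $2\times2$-matrices are given by the identity, by the polynomials
$T^2-T-a$, and by the polynomials $T^2-a$ with $a\neq 0$ taken modulo nonzero
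squares. With $x=x_4$, $z=x_2$, and $x_3,x_1$ as basis of $F^2$, we get
$$\begin{array}{ll}
M^{12}: & [x_4,x_1]=x_1,~[x_4,x_2]=2x_2,~[x_4,x_3]=x_3,~[x_3,x_1]=x_2,\\
M^{13}_a: & [x_4,x_1]=x_1+ax_3,~[x_4,x_2]=x_2,~[x_4,x_3]=x_1,~[x_3,x_1]=x_2,\\
M^{14}_a: & [x_4,x_1]=ax_3,~[x_4,x_3]=x_1,~[x_3,x_1]=x_2.
\end{array}$$

This completes the proof of the main result of \cite{graaf}.

\begin{thm}\label{thm4}
Over any field $F$, the solvable Lie algebras of dimension $4$ are, up to
isomorphism, the algebras $M^1,\ldots,M^{14}$. The parameters range over $F$,
subject to the following restrictions:
\begin{itemize}
\item for $M^9_a$, the polynomial $T^2-T-a$ has no root in $F$;
\item for $M^{10}_a$, the characteristic is $2$ and $a$ is not a square;
\item for $M^{11}_{a,b}$, the characteristic is $2$, $a\neq0$ and $b\neq1$;
\item for $M^{14}_a$, $a\neq 0$.
\end{itemize}
Two different members of the list are isomorphic in exactly the following
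cases, where $\alpha$ stands for some element of $F^*$ and $\beta$ for some
element of $F$:
\begin{itemize}
\item $M^7_{a,b}\cong M^7_{c,d}$ when $a=\alpha^3c$ and $b=\alpha^2d$;
\item $M^9_a\cong M^9_b$ when $a+\frac14=\alpha^2(b+\frac14)$ (characteristic
not $2$), or $a+b=\beta^2+\beta$ (characteristic $2$);
\item $M^{10}_a\cong M^{10}_b$ when $a=\alpha^2b+\beta^2$;
\item $M^{11}_{a,b}\cong M^{11}_{c,d}$ when $a/c$ and
$(\delta^2+(b+1)\delta+b)/c$ are squares in $F$, where $\delta=(b+1)/(d+1)$;
\item $M^{14}_a\cong M^{14}_b$ when $a=\alpha^2b$.
\end{itemize}
\end{thm}

\begin{rem}
In \cite{graaf} the algebras $M^{14}_0$, and $M^{10}_a$ with $a$ a square, are
first admitted and afterwards identified with others. These identifications
follow from the above. The algebra $M^{14}_0$ has the Abelian ideal spanned by
$x_4,x_1,x_2$, on which $\ad x_3$ is nilpotent of rank $2$. So it is
$M^7_{0,0}$. If $D-\beta$ is nonzero and nilpotent, then
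$N=F(D-\beta)\oplus F^2$ is a Heisenberg ideal of $P(S_D)$, and $1\in S_D$ acts
on $N/[N,N]$ with eigenvalues $0,1$. So $P(S_D)\cong M^{13}_0$, by the proof of
Lemma \ref{four}. This applies to $M^9_{-1/4}$ in characteristic not $2$, and to
$M^{10}_{\beta^2}$ in characteristic $2$. In the latter case the squares form one
class under the relation $a=\alpha^2b+\beta^2$, so the criterion for
$M^{10}_a\cong M^{10}_b$ is valid for all $a,b\in F$.
\end{rem}

Finally, let $F=\F_q$. The group $\F_q^*$ acts freely on the parameters $(a,b)$
of $M^7_{a,b}$ with $ab\neq0$, so these give $q-1$ algebras. The parameters with
$ab=0$ give $1+e_2+e_3$ more. Hence type (A) has $q^2+2q+4+e_2+e_3$ members.
Type (H) has $1+q+e_2$ members. In type (P), if $D$ has no eigenvalue in $\F_q$,
then $S_D$ is a field with $q^2$ elements. It contains a root of every
irreducible quadratic polynomial over $\F_q$, so all these $S_D$ are conjugate.
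Together with $M^8$ this makes two algebras. The family $M^{11}$ does not occur
for odd $q$. For even $q$ it gives one algebra, because every element is a
square. So type (P) has $4-e_2$ members. Altogether there are
$$q^2+3q+9+\gcd(2,q-1)+\gcd(3,q-1)$$
solvable Lie algebras of dimension $4$ over $\F_q$. The last two terms add up to
$5,2,3,4,3$ for $q\equiv 1,2,3,4,5 \bmod 6$ respectively, in agreement with
\cite{graaf}.

\end{document}
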